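# Quadratic random-access capacity in a quantum memory addressed by chirped pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random-access quantum memory should hold many modes and deliver any one of them quickly. Chirped pulses give random access to a spin ensemble in a fixed cavity, but the addresses used so far lie along a line, so their number grows only linearly with the access time $T$. We give a protocol with of order $(\Gamma T)(\Omega T)$ individually addressable modes, where $\Gamma$ is the spin linewidth and $\Omega$ the peak Rabi frequency. It needs no field gradient and no tunable element. In the linearised quantum theory at unit cooperativity, we prove that loss, crosstalk and added noise are small when $\Omega/\Gamma$ is sufficiently large. The proof includes the coupling to the cavity during the pulses and while the spins are inverted. We also prove that no control waveform can exceed this capacity by more than a constant factor.

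---

Quantum networks and processors need memories that keep many photonic states and release them in an order chosen later [1,2]. An inhomogeneously broadened ensemble in a cavity is a compact candidate. It absorbs a narrowband pulse completely at cooperativity $C=1$ [3], and it has far more collective modes than are ever used. The difficulty is to reach these modes one at a time, within a short access time $T$, without disturbing the others.

Two-pulse echo memories silence the noisy first echo by phase mismatch [4] or by detuning the cavity [3,5], and hold of order $\Gamma T$ time bins. Field gradients [6] and steered beams [7] allow retrieval in any order, at the price of extra hardware. O'Sullivan *et al.* [8] obtained random access from the drive alone, using the phase pattern left by a chirped pulse as an address. They stored four pulses at $C\approx0.07$ and estimated that about 16 addresses were available. Kamel *et al.* [9] reached eight spectral addresses in an optical version. Hanamura *et al.* [10] traced the silencing to the coupling-dependent part of the phase. They described stored excitations in a plane with coordinates conjugate to detuning and coupling, a picture we also use.

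Two limitations remain. First, the chirp rate and amplitude in Ref. [8] were found to span only a one-dimensional family of addresses, and a line of drive-induced patterns contains of order $\Omega T$ distinguishable members. Adding time bins gives registers, but each register is read as a whole. Second, the ensemble is inverted for much of each cycle, and $C=1$ is the threshold at which an inverted ensemble becomes unstable [11]. Silencing an echo does not remove this gain.

In this Article we arrange the addresses in a two-dimensional array and move between them with pulses that also decouple the spins from the cavity. The time needed to reach one of $M$ modes falls from order $M/\Omega$ to order $\sqrt{M/\Gamma\Omega}$, and this scaling is optimal. To our knowledge, neither the scaling nor the bound was known. All results are analytical, with proofs in the Supplementary Information (SI).

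Each spin has a detuning $|\delta|\le\Gamma$ and a relative coupling $x\in[x_0,1]$, with $x_0>0$. The cavity linewidth $\kappa$ and collective coupling $G$ are fixed multiples of $\Gamma$, with $C=1$. We use one adiabatic inversion pulse [12] of length $t_p$. Its chirp may be paused at resonance for a *hold* of length $s$, during which a spin gains phase at the rate

$$E=\sqrt{\delta^2+x^2\Omega^2}.$$

Consider a wait $w_1$, a pulse with hold $s_1$, a wait $w_2$, and a pulse with hold $s_2$ whose carrier phase is shifted by $\varphi$. The chirp phases cancel, as usual for paired adiabatic pulses [13]. What remains is a rotation about $z$ through

$$2\varphi+(w_1-w_2)\,\delta+(s_1-s_2)\,E .\tag{1}$$

Apart from a constant, the accumulated phase therefore has the form $k\delta+qE$. The point $(k,q)$ specifies the spin wave to which the cavity couples. Encoding by nutation phase is familiar from rotating-frame imaging [14].

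The protocol moves this point with three operations.

| Operation | Control | Displacement | Duration |
|---|---|---|---|
| Window | none | $k\to k+\tau$ | $\tau$ |
| Row step | pulse pair, $\varphi=\pi/2$, one wait $t_p$, no hold | $k\to k\pm t_p$ | $3t_p$ |
| Column move | pulse pair, $\varphi=0$, no wait, one hold $s$ | $q\to q\pm s$ | $2t_p+s$ |

A *row move* is a run of identical row steps. Each step reverses the sign of the spin–cavity coupling, and during a hold the coupling oscillates at $E\gg\kappa$. Both kinds of move are thus off resonance with the cavity, so they can cross occupied addresses and invert the ensemble with little emission. Decoupling by sign reversal is an established idea [15,16]. Here the same pulses also do the addressing.

Fix a spacing factor $\Lambda\ge2$. Let $s_0=\Lambda/\Omega$, and let $\tau$ be the smallest even multiple of $t_p$ that is at least $\Lambda/\Gamma$. Address $(j,n)$ is the segment $j\tau\le k\le(j+1)\tau$ on the line $q=ns_0$, with

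$$0\le j<N_1=\lfloor T/8\tau\rfloor,\qquad 0\le n<N_2=\lfloor T/4s_0\rfloor .$$

An access consists of a row move to $k=j\tau$, a column move to $q=ns_0$, and a window. Moves of zero length are omitted. In the window, the contents of the address are swapped with the travelling pulse $f(t)=\sqrt{2/\tau}\,\sin(\pi t/\tau)$, so the same operation reads and writes. The control depends only on the present position and the requested address.

We next bound the errors. We say that a pulse is *retrieved with error* $\varepsilon$ if its input and output annihilation operators obey

$$\hat c_{\rm out}=\hat c_{\rm in}+\hat d_1+\hat d_2^\dagger ,$$

where the linear error term has norm at most $\varepsilon$ (SI A). The efficiency is then at least $(1-\varepsilon)^2$, and the added noise is at most $\varepsilon^2$ photons. The squared crosstalk amplitudes from all other inputs sum to at most $2\varepsilon^2$.

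Take any sequence of $L$ consecutive accesses. Let $m$ be the largest number of visits to one address. Let $\nu_1$ and $\nu_2$ be the largest numbers of row moves and column moves, respectively, that contain any one point of the plane. Put

$$J=m+\nu_1+\nu_2\,\Gamma/\Omega,\qquad \ell=\lceil\log_2(2L\Omega T)\rceil .$$

**Result 1.** *In the model of SI A there are constants $c_0,c_1$, depending only on $\kappa/\Gamma$ and the shape of the spin distribution, with the following property. Let $t_p=c_0\ell^2/\Omega$ and $T\ge16\Lambda/\Gamma$, and suppose that*

$$\varepsilon=c_1\left(\frac{\sqrt m}{\Lambda}+\ell^2\sqrt{\frac{mJ\,\Gamma}{\Omega}}\right)<1 .\tag{2}$$

*Then every access takes at most $T$, and the number of addresses is*

$$M\ge\frac{\Gamma\Omega T^2}{256\,\Lambda^2}.\tag{3}$$

*Every pulse written in a window is retrieved with error $\varepsilon$ in the next window at the same address.*

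Apart from the logarithm $\ell$, the error depends on how often one place is crossed and not on how many modes are stored. Two cases show what this means. In both, $\Lambda$ is a constant set by the target error.

- **Sequential loading, arbitrary retrieval.** Fill the array row by row, then make a bounded number of arbitrary accesses. Both $m$ and $J$ are bounded. It suffices that $\Omega/\Gamma$ exceed a constant times $\log^4(\Omega T)$.
- **Arbitrary order throughout.** Write and read every address once, in any interleaved order. Then $m=2$, $\nu_1\le2N_1+1$ and $\nu_2\le2N_2$, so $J=O(\Gamma T)$. It suffices that $\Omega/\Gamma$ exceed a constant times $\Gamma T\log^4(\Omega T)$.

In both cases the capacity exceeds that of a line of drive-induced addresses by a factor of order $\Gamma T$, at the same $\Omega$ and $T$.

An arbitrary waveform has many more parameters than these pulses, so one might expect it to reach many more modes. It cannot.

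**Result 2.** *Let $M$ orthonormal pulses be written before time $t_*$ under any fixed control. Suppose that every unit-norm combination of them leaves a spin amplitude of norm at most $Z$ at $t_*$. Suppose that each pulse can be retrieved within $[t_*,t_*+T]$ with error $1/4$, by a control of its own with Rabi frequency at most $\Omega$. Then*

$$M\le2\,\big\lceil e^2\Gamma T+\ell_0\big\rceil\,\big\lceil e^2\Omega T+\Gamma T+\ell_0\big\rceil+2,\qquad \ell_0=\ln\!\big(2+60ZG\sqrt{T/\kappa}\big).\tag{4}$$

Here $Z$ measures amplification during writing, and it is bounded in our protocol. For bounded $Z$, $\Omega\ge\Gamma$ and $\Gamma T\ge1$, the right side is $O(\Gamma\Omega T^2)$, which matches Eq. (3). This limit differs from bounds on storage capacity in terms of optical depth [17], since it constrains how many stored modes can be reached in a given time.

Both results have versions for uniform coupling. A single row then gives $M\ge\Gamma T/32\Lambda$ with the error (2), and the second ceiling in Eq. (4) is replaced by 1. One chirped pulse cannot silence an echo in such an ensemble [10], but a train of row steps can. Coupling inhomogeneity is needed only for the second factor in the capacity.

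The results have a definite range. They assume a large, fully polarised ensemble with a bounded line, and they omit homogeneous decoherence, spin–spin interactions and internal cavity loss. The pulses must be short compared with $1/\Gamma$. Shaping the cavity field this quickly requires incident amplitudes of order $\Omega/\kappa$ times the steady resonant value. The device of Ref. [8] is outside this regime, and we have not optimised the constants, so we predict no mode count for it. Narrow lines and strong drives are the natural setting. Whether quadratic capacity survives an unlimited number of accesses at fixed $\Omega/\Gamma$ remains open.

## Data Availability

No experimental or numerical data were produced.

---

# Supplementary Information

## Methods

### A. Input–output theory

Let $G^2$ be the sum of the squared single-spin couplings. Let $p(\delta,x)$ be the normalised density of spins, weighted by squared coupling. Its shape in the variables $(\delta/\Gamma,x)$ is fixed, and we assume the following.

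1. The density $p$ is bounded, and its total variation in $x$ is bounded uniformly in $\delta$. Sharp edges in $x$ are allowed.
2. The line shape $p_1(\delta)=\int p\,dx$ is even and has three continuous derivatives on the real line.
3. The cooperativity is $C=2\pi G^2p_1(0)/\kappa=1$.

The control is the mean cavity field, expressed as a complex Rabi frequency with $|\Omega_c(t)|\le\Omega$. Let $U_t(\delta,x)$ be the propagator of

$$H=\tfrac12\delta\sigma_z+\tfrac12x\,(\Omega_c\sigma^++\bar\Omega_c\sigma^-),$$

and write $U_t^\dagger\sigma^-U_t=A_t\sigma^-+B_t\sigma^++(\cdots)\sigma_z$. The last term gives the mean dipole. The mean-field cavity equation, with this dipole included, determines the incident drive that produces $\Omega_c$.

In the frame of $U_t$, we apply the Holstein–Primakoff approximation about the initial ground state. This is the leading order for a large ensemble. The deviations of the cavity field $a$, spin amplitude $b(\delta,x)$, input $u$ and output $v$ from their control values obey

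$$\dot a=-\tfrac\kappa2a-iG\,h_tb+\sqrt\kappa\,u,\qquad \dot b=-iG\,h_t^*a,\qquad v=u-\sqrt\kappa\,a,\tag{S1}$$

$$h_tb=\int p\,(A_tb+B_t\bar b),\qquad h_t^*a=\bar A_ta+B_t\bar a .$$

Equation (S1) is our model. The $B_t$ terms describe gain and spontaneous emission. The equations are linear, so their solution for complex amplitudes also gives their solution for operators. The map $h_t$ is real-linear, and $h_t^*$ is its adjoint for the real part of the inner product.

We use the $L^2(p)$ norm for spin amplitudes and the $L^2$ norm for functions of time. Put $I^2=\|u\|^2+|a(0)|^2+\|b(0)\|^2$. For normalised envelopes, retrieval with error $\varepsilon$ means

$$|\langle f_{\rm out},v\rangle-\langle f_{\rm in},u\rangle|\le\varepsilon I\quad\text{for all }u,\ a(0),\ b(0).\tag{S2}$$

The linear and antilinear parts of this error each have norm at most $\varepsilon$. Hence $[\hat d_1,\hat d_1^\dagger]$ and $[\hat d_2,\hat d_2^\dagger]$ are at most $\varepsilon^2$, which gives the bounds on efficiency, noise and crosstalk in the main text.

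Until Section F we set $\Gamma=1$. The symbol $\lesssim$ hides constants that depend only on $\kappa$ and $p$. Define

$$\gamma=\sqrt{t_pJ},\qquad \xi=\ell\sqrt m\,\gamma .$$

We fix $c_0\ge1$ in Section B and choose $c_1$ last. For large $c_1$, Eq. (2) ensures that $t_p\le1$, that $\Omega\ge2/x_0$, and that $\xi$ is below any required constant.

### B. Theoretical description of the pulses

Take $\Omega_c=\Omega\sin\theta\,e^{i\chi}$ with $\dot\chi=\Omega\cos\theta$. The angle $\theta$ rises from $0$ to $\pi/2$ in time $t_p/2$, stays there for the hold $s$, and rises to $\pi$ in time $t_p/2$. On each ramp, $\dot\theta\propto\exp[-1/(y(1-y))]$, where $y\in[0,1]$ is the scaled time. In the frame of the instantaneous frequency,

$$H'=\tfrac12(\delta+\Omega\cos\theta)\sigma_z+\tfrac12x\Omega\sin\theta\,\sigma_x .$$

Its gap is at least $x_0\Omega-1\ge x_0\Omega/2$, and equals $E$ during the hold.

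We use the following adiabatic theorem [18]. Let a Hamiltonian path on $[0,1]$ have gap at least $\Delta$. Let its derivatives vanish at both ends and satisfy $\|H^{(k)}\|\le K_0^{k+1}(k!)^2$. If the path is traversed in time $t$, the ground state is followed up to a phase with error at most $c\,e^{-\sqrt t/c}$, where $c$ depends only on $K_0$ and $\Delta$.

The chosen ramp is in this smoothness class [18], so $H'/\Omega$ meets the conditions uniformly in $(\delta,x)$. Since $\Omega t_p=c_0\ell^2$, we can fix $c_0$ so that the error per ramp is $\eta\lesssim4^{-\ell}$. An SU(2) matrix is determined by one column. Each ramp is therefore within $O(\eta)$ of an *ideal ramp*, which maps eigenstates exactly to eigenstates and does not depend on $s$.

Let $R(\Phi)=e^{-i\Phi\sigma_z/2}$. With ideal ramps the pulse is $\Pi R(sE)$, where $\Pi$ is an antidiagonal SU(2) matrix. Such a matrix obeys $\Pi^2=-1$ and $\Pi R(\Phi)=R(-\Phi)\Pi$. Consequently

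$$R(\varphi)\,\Pi R(s_2E)\,R(-\varphi)\;R(w_2\delta)\;\Pi R(s_1E)\;R(w_1\delta)=-R\big(2\varphi+(w_1-w_2)\delta+(s_1-s_2)E\big),$$

which is Eq. (1). Every row move has an even number of steps, so its constant phases cancel. With ideal ramps, a window thus has $A_t=e^{-i(k\delta+qE)}$ and $B_t=0$.

The total duration $t_f$ is at most $LT$, as shown next, so there are at most $t_f/t_p\le2^\ell$ pulses. Replacing all completed ramps by ideal ones changes $h_t$ by $O(2^\ell\eta)$ at every time. This error is included in Section D.

### C. Access time and address distinctiveness

A row move and a window take at most $3N_1\tau+\tau\le T/2$. A column move takes at most $N_2s_0+2t_p\le T/4+\tau\le T/2$. Since $\tau\le2\Lambda$, we have $N_1\ge T/32\Lambda$ and $N_2\ge\Omega T/8\Lambda$. This proves the access time and Eq. (3).

Let $h^w_t$ be the ideal coupling in the windows, and zero at other times. We call Eq. (S1) with $h^w$ in place of $h$ the *passive system*. It satisfies

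$$\frac{d}{dt}\big(|a|^2+\|b\|^2\big)=|u|^2-|v|^2 ,$$

so its map from $(u,a(0),b(0))$ to $(v,a(t_f),b(t_f))$ is a complex-linear isometry.

Suppose a force $F$ is added to its cavity equation, with zero input and zero initial data. The derivative above becomes $-\kappa|a|^2+2\,\mathrm{Re}\,\bar aF$. Integration gives

$$\|a\|+\sup_t\big(|a(t)|+\|b(t)\|\big)\lesssim\|F\| .\tag{S3}$$

**Lemma 1.** *The passive system retrieves each written pulse with error $O(\sqrt m/\Lambda)$.*

*Proof.* Let $K(t)=\int p\,e^{-i\delta t}$. By assumptions 2 and 3, $K$ is even, $\int|tK|\,dt<\infty$, and $G^2\int_0^\infty K\,dt=\kappa/2$. Extend $f$ by zero. Since $\|f(\cdot\mp s)-f\|\le\pi s/\tau$,

$$G^2\int_0^\infty K(s)f(t\mp s)\,ds=\tfrac\kappa2f(t)+O(1/\tau)\quad\text{in }L^2(\mathbb R).\tag{S4}$$

Let the only input be $f$ in one window at $(j,n)$. As a trial solution, take $a=f/\sqrt\kappa$ in that window, $a=-f/\sqrt\kappa$ in the next window at $(j,n)$, and $a=0$ elsewhere. Let $b$ solve its equation exactly. The two contributions to $b$ cancel, so $b=0$ after the second window. The trial output is $f$ in the second window and zero elsewhere.

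We estimate the residual $F=\dot a+\kappa a/2+iGh^wb-\sqrt\kappa u$, which vanishes outside the windows.

In both windows at $(j,n)$, Eq. (S4) gives $iGh^wb=\sqrt\kappa f/2+O(1/\tau)$. The leading terms of $F$ cancel, leaving norm $O(1/\tau)$.

In an intervening window of the same row, $F$ is $G^2K*f/\sqrt\kappa$ evaluated outside the support of $f$. By Eq. (S4), one visit to every such address contributes $O(1/\tau^2)$ in total to $\|F\|^2$.

In a row displaced by $q=n's_0\neq0$, with $t$ the $k$ coordinate measured from $j\tau$,

$$F(t)=\frac{G^2}{\sqrt\kappa}\int d\delta\;e^{-i\delta t}\tilde f(\delta)\int dx\;p\,e^{-iqE},\qquad \tilde f(\delta)=\int f(s)e^{i\delta s}ds .$$

The function $1/\partial_xE$ is monotone and $O(1/\Omega)$. Integration by parts, with assumption 1, bounds the $x$ integral by $O(1/\Omega|q|)$. By Plancherel's theorem, one visit to every address of this row contributes $O(1/(\Lambda n')^2)$ to $\|F\|^2$.

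Summing over $n'$ and allowing $m$ visits gives $\|F\|\lesssim\sqrt m/\Lambda$. By Eq. (S3), the isometry maps $f_{\rm in}$ to within $O(\sqrt m/\Lambda)$ of $f_{\rm out}$. It preserves inner products, so Eq. (S2) follows for all inputs. ∎

### D. Coupling during the moves

Let $X_t$ be a family of real-linear functionals of the spin amplitude. Define $[X]$ as the larger of $\sqrt{t_p}\,\sup_t\|X_t\|$ and the norm of the map $\psi\mapsto X_t\psi$ into $L^2(0,t_f)$.

**Lemma 2.** *We can write $h=h^w+\dot W+r$, where $W_t$ is Lipschitz in $t$ and vanishes at $t=0$ and in all windows, with*

$$[h^w]\lesssim\sqrt m,\qquad [h]\lesssim\sqrt J,\qquad [W]\lesssim t_p\sqrt J,\qquad \|W_t\|\lesssim t_p,\qquad [r]\lesssim\gamma .$$

*Proof.* Put $\hat\psi(k,q)=\int p\,\psi\,e^{-i(k\delta+qE)}$. For any spacings $\alpha,\beta>0$,

$$\sum_{j,n\in\mathbb Z}|\hat\psi(j\alpha,n\beta)|^2\lesssim\Big(1+\frac1\alpha\Big)\Big(1+\frac1{\Omega\beta}\Big)\|\psi\|^2 .\tag{S5}$$

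To see this, note that the density of $(\delta,E)$ is $O(1/\Omega)$. Its support is covered by $O((1+\alpha)(1+\Omega\beta))$ rectangles with sides $2\pi/\alpha$ and $2\pi/\beta$. Apply Parseval's identity on each rectangle and the Cauchy–Schwarz inequality to their sum. The bound is unaffected by shifting the lattice, or by multiplying $\psi$ by a function of modulus at most 1.

With ideal completed ramps, Section B gives $U_t=VR(k\delta+qE)$, up to signs of $U_t$ and $h_t$. During a row step, $(k,q)$ is the start of the step. During the ramps of a column move, it is the start or the end of the move. In these cases $V(\delta,x)$ depends only on the type of segment, of which there are finitely many, and on the time elapsed in it. During a hold, $V$ is one of two fixed matrices and $\dot q=\pm1$.

Thus $h_t\psi$ is the sum of a term of the form in Eq. (S5) and the conjugate of another, each with a bounded multiplier. We apply Eq. (S5) at fixed elapsed time, or at fixed lattice shift for windows and holds, and then integrate. By *ends* we mean the first and last steps of each row move, the ramps of each column move, and the first and last $1/\Omega$ of each hold.

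| Times | $(\alpha,\beta)$ | Integration range | Multiplicity | $\int\lvert h_t\psi\rvert^2dt\,/\,\lVert\psi\rVert^2$ |
|---|---|---|---|---|
| Windows | $(1,s_0)$ | $1$ | $m$ | $O(m)$ |
| Row steps | $(t_p,s_0)$ | $3t_p$ | $\nu_1$ | $O(\nu_1)$ |
| Holds | $(\tau,1/\Omega)$ | $1/\Omega$ | $\nu_2$ | $O(\nu_2/\Omega)$ |
| Ends | $(\tau,s_0)$ | $O(t_p)$ | $O(m+\nu_1)$ | $O(t_pJ)$ |

For the last multiplicity, note that a column move finishes at the start of a window. It begins at the origin, at the end of a window, or at the end of a row move.

We now construct a small primitive $W^0$ of the ideal coupling. In a row move, $A_{t+3t_p}=\lambda A_t$ and $B_{t+3t_p}=\bar\lambda B_t$, where $\lambda=-e^{\mp it_p\delta}$. Since $t_p|\delta|\le1$, we have $|\lambda-1|\ge1$. Continue $A$ and $B$ past the move by these relations, and give $W^0_t$ the coefficients

$$\frac1{\lambda-1}\int_t^{t+3t_p}A_s\,ds,\qquad \frac1{\bar\lambda-1}\int_t^{t+3t_p}B_s\,ds .$$

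Their derivatives are $A_t$ and $B_t$. In a hold, $A_t\propto e^{\mp iEt}$ and $B_t\propto e^{\pm iEt}$, and we use $A_t/(\mp iE)$ and $B_t/(\pm iE)$. In both cases $W^0$ has the same form as $h$, with multipliers of size $O(t_p)$.

Set $W=\zeta W^0$. Here $\zeta$ vanishes outside row moves and holds, passes linearly between 0 and 1 across their ends, and equals 1 in between. The table gives the bounds on $W$.

The ideal coupling minus $h^w+\dot W$ equals $(1-\zeta)h-\dot\zeta W^0$ on the ends and vanishes elsewhere. Its multipliers are bounded, so the last line of the table bounds it by $O(\gamma)$. We also place the ramp errors in $r$. They contribute $O(\sqrt{t_f}\,2^\ell\eta)\lesssim\sqrt{t_p}\le\gamma$. Adding all contributions gives $[h]\lesssim\sqrt J$. ∎

**Lemma 3.** *For any two families $X,X'$ and any function $\phi$,*

$$\Big\|X_t\Big(i\int_0^tX_s'^{\,*}\phi(s)\,ds\Big)\Big\|\le(\ell+1)\,[X]\,[X']\,\|\phi\| .$$

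*Proof.* This is the Rademacher–Menshov decomposition. Bisect $[0,t_f]$ a total of $\ell$ times. The triangle $s<t$ splits into $\ell$ generations of squares, together with small triangles along the diagonal.

The squares of one generation have disjoint ranges of $s$ and disjoint ranges of $t$. Together they give an operator of norm at most $[X][X']$. The remaining triangles have side at most $t_p$, so they contribute at most $t_p\sup\|X_t\|\sup\|X'_t\|\le[X][X']$. ∎

### E. Stability and retrieval error

We now compare the full system with the passive one. For any solution of Eq. (S1), Lemma 2 and an integration by parts give $b=b'+b''$, where

$$b'=b(0)-iG\int_0^th_s^{w*}a\,ds,\qquad b''=-iG\Big(\int_0^tr_s^*a\,ds+W_t^*a(t)-\int_0^tW_s^*\dot a\,ds\Big).$$

All norms below are finite, because Eq. (S1) has bounded coefficients on a finite interval. Put $Y=I+\ell\sqrt m\,\|a\|$, and write $Xb$ for the function $t\mapsto X_tb(t)$. Lemmas 2 and 3 give, for any family $X$,

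$$\|Xb'\|\lesssim[X]\,Y,\qquad \|Xb''\|\lesssim[X]\,\ell\big(\gamma\|a\|+t_p\sqrt J\,\|\dot a\|\big).\tag{S6}$$

The term $W_t^*a(t)$ is covered because $\|X_t\|\|W_t\|\lesssim[X]\sqrt{t_p}$.

Take $X=h$ in the cavity equation. This yields $\|\dot a\|\lesssim\sqrt J\,Y+\ell\gamma^2\|\dot a\|$. Since $\ell\gamma^2\le\xi^2$ is small, $\|\dot a\|\lesssim\sqrt J\,Y$.

Substitute this into Eq. (S6), using $\ell\|a\|\le Y/\sqrt m$ and $\ell\gamma\le1/\sqrt m$:

$$\|Xb''\|\lesssim[X]\,\gamma Y/\sqrt m,\qquad \|Xb\|\lesssim[X]\,Y .\tag{S7}$$

Define $a'=a+iGW_tb$. Because $W$ vanishes in the windows, $h^{w*}a'=h^{w*}a$. Differentiation then gives

$$\dot a'=-\tfrac\kappa2a'-iGh^wb'+\sqrt\kappa\,u+F,\qquad \dot b'=-iGh^{w*}a',$$

$$F=iG\big(\tfrac\kappa2Wb-rb-h^wb''+W\dot b\big).$$

This is the passive system with the same input and initial data, plus a force. By Eq. (S7), the first three terms of $F$ have norm $O(\gamma Y)$. The last has norm $O(t_p\|a\|)$, which is also $O(\gamma Y)$.

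Let $a^w$ and $v^w$ belong to the unforced passive solution. Equations (S3) and (S7) give

$$\|a-a^w\|\le\|a-a'\|+\|a'-a^w\|\lesssim\gamma Y=\gamma I+\xi\|a\| .$$

The isometry gives $\|a^w\|\lesssim I$. Since $\xi$ is small, it follows that $\|a\|\lesssim I$, and therefore

$$\|v-v^w\|\lesssim\xi I .$$

Adding the error of Lemma 1 gives a total of $O(\sqrt m/\Lambda+\xi)$. As $\xi=\sqrt{c_0}\,\ell^2\sqrt{mJ/\Omega}$, this proves Result 1. ∎

The same estimates bound the amplification $Z$. At the end of a window, $\|b'\|\lesssim I$ by the isometry and Eq. (S3). Also $\|b''\|\lesssim\gamma\|a\|+t_p\sqrt J\|\dot a\|\lesssim I$. Hence $Z=O(1)$.

For uniform coupling, use only the row $q=0$. The other rows drop out of Lemma 1. Equation (S5) is replaced by $\sum_j|\hat\psi(j\alpha,0)|^2\lesssim(1+1/\alpha)\|\psi\|^2$, which follows in the same way from the boundedness of $p_1$. The rest is unchanged.

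### F. Limits on memory capacity

We restore $\Gamma$ and prove Result 2. Assumptions 1–3 are not needed. The argument shows that, to high accuracy, all controls of length $T$ probe the same finite set of spin moments.

Write $U_t=\tilde U_tU_{t_*}$. For $\mu=x,y,z$, expand

$$\tilde U_t^\dagger\sigma^-\tilde U_t=\sum_\mu y_\mu\sigma_\mu,\qquad U_{t_*}^\dagger\sigma_\mu U_{t_*}=\psi_\mu\sigma^-+\bar\psi_\mu\sigma^++(\cdots)\sigma_z .$$

Here $|\psi_\mu|\le1$, and $\psi_\mu$ does not depend on the read control. Then

$$h_tb=2\sum_\mu\int p\;y_\mu\,\mathrm{Re}(\psi_\mu b).\tag{S8}$$

The Hamiltonian is affine in $\delta$ and $x$, so the Dyson expansion gives $\|\partial_\delta^j\partial_x^n\tilde U_t\|\le(T/2)^j(\Omega T/2)^n$ for real $\delta,x$. By the Leibniz rule,

$$|\partial_\delta^j\partial_x^ny_\mu|\le T^j(\Omega T)^n .$$

Let $D_1$ and $D_2$ be the two ceilings in Eq. (4). Expand $y_\mu$ about zero to degree $D_1-1$ in $\delta$, and then expand each coefficient to degree $D_2-1$ in $x$. Using $D!\ge(D/e)^D$, the remainder is at most

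$$\frac{(\Gamma T)^{D_1}}{D_1!}+e^{\Gamma T}\frac{(\Omega T)^{D_2}}{D_2!}\le2e^{-\ell_0}.$$

This truncation changes Eq. (S8) by at most $12e^{-\ell_0}\|b\|$. For every read control, the truncated expression depends on $b$ only through the same $3D_1D_2$ real moments

$$\int p\;\delta^jx^n\,\mathrm{Re}(\psi_\mu b),\qquad j<D_1,\quad n<D_2 .$$

We must check that the cavity does not amplify the truncation error. In Eq. (S1), the stored amplitude $b_*=b(t_*)$ drives $a$ and $b-b_*$ exactly as the input

$$u_*(t)=-iG\,h_tb_*/\sqrt\kappa$$

would. Its contribution to the output is $v[u_*]-u_*$, where $v[u_*]$ is the response to that input alone.

Any input $u$ supported after $t_*$ is orthogonal to $f_{\rm in}$. Equation (S2) therefore gives $|\langle f_{\rm out},v[u]-u\rangle|\le\frac54\|u\|$. So truncating $h_t$ in $u_*$ changes the retrieved amplitude by at most

$$15\,e^{-\ell_0}G\sqrt{T/\kappa}\;\|b_*\|\le\frac{\|b_*\|}{4Z}.\tag{S9}$$

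Now send in the $M$ pulses with amplitudes $z\in\mathbb C^M$, and no other input. Let $(Sz)_j$ be the amplitude retrieved under the $j$th read control, computed with the truncated $u_*$. The real-linear map $S$ depends on $z$ only through the moments and $a(t_*)$. Its real rank is therefore at most $3D_1D_2+2$.

By Eqs. (S2) and (S9), $|(Sz)_j-z_j|\le\|z\|/2$. Each of the $2M$ real rows of $1-S$ thus has norm at most $1/2$. Since $1-S$ acts as the identity on the kernel of $S$, its Frobenius norm satisfies

$$2M-(3D_1D_2+2)\le\|1-S\|_F^2\le M/2 .$$

Hence $M\le2D_1D_2+2$, which is Eq. (4). For uniform coupling no expansion in $x$ is needed, and the same argument applies with $D_2=1$. ∎
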